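\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pO}{\partial\Omega}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An Elementary Approach to the $L^p$ Regularity Problem on Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give short proofs of two theorems of Kilty and Shen on elliptic systems in a bounded Lipschitz domain. The first says that, for second order systems and $1<p<\infty$, the $L^p$ regularity problem and the $L^{p'}$ Dirichlet problem are solvable together or not at all. Our proof rests on the Rellich identity and maximal functions. It needs neither square functions nor singular integrals on Lipschitz surfaces. The second characterizes $L^p$ regularity for $p>2$, for systems of any order, by a weak reverse H\"older inequality.
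\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\R^d$, $d\ge2$, is a bounded Lipschitz domain whose boundary is connected, and
\[
\LL=\sum_{|\alpha|=|\beta|=\ell}a_{\alpha\beta}D^{\alpha+\beta}
\]
acts on functions with values in $\R^m$. The $a_{\alpha\beta}$ are constant real matrices. We assume that the symbol $\LL(\xi)=\sum a_{\alpha\beta}\xi^{\alpha+\beta}$ is a symmetric matrix and that, for some $\mu>0$,
\begin{equation}\label{LH}
\mu|\xi|^{2\ell}|\eta|^2\le\LL(\xi)\eta\cdot\eta\le\mu^{-1}|\xi|^{2\ell}|\eta|^2,
\qquad \xi\in\R^d,\ \eta\in\R^m .
\end{equation}
By a \emph{solution} we mean a solution of $\LL u=0$.

We write $\|\cdot\|_p$ for the norm of $L^p(\pO)$, $\nabla_t$ for the tangential gradient, and $(w)^*$ for the nontangential maximal function (see Section 2). Let $W\!A^{k,p}$ be the closure in $L^p(\pO)$ of the arrays $(D^\alpha f)_{|\alpha|\le k}$ with $f\in C_0^\infty(\R^d,\R^m)$. Given such an array $(f_\alpha)$, one looks for $u$ with
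\begin{equation}\label{BVP}
\LL u=0\ \text{ in }\Omega,\qquad D^\alpha u=f_\alpha\ \text{ on }\pO\ \text{ for }|\alpha|\le\ell-1,
\end{equation}
the boundary values being nontangential limits a.e. Unique solvability of the $L^p$ Dirichlet problem and of the $L^p$ regularity problem are the following two statements.
\begin{itemize}
\item[$(D)_p$] For all data in $W\!A^{\ell-1,p}$, problem \eqref{BVP} has exactly one solution with $(\nabla^{\ell-1}u)^*\in L^p$, and $\|(\nabla^{\ell-1}u)^*\|_p\le C\sum_{|\alpha|=\ell-1}\|f_\alpha\|_p$.
\item[$(R)_p$] For all data in $W\!A^{\ell,p}$, problem \eqref{BVP} has exactly one solution with $(\nabla^{\ell}u)^*\in L^p$, and $\|(\nabla^{\ell}u)^*\|_p\le C\sum_{|\alpha|=\ell-1}\|\nabla_tf_\alpha\|_p$.
\end{itemize}

Both $(D)_2$ and $(R)_2$ always hold; see \cite{DKV,FKV,Gao} for $\ell=1$ and \cite{PV,V96} in general. We call this the \emph{$L^2$ theorem}. Verchota \cite{V84} used conjugate functions to pass from the Dirichlet problem to the regularity problem for the Laplacian, and Shen \cite{S1} carried that argument over to second order systems in star-shaped domains. Shen \cite{S2} also characterized $(D)_p$, $p>2$, by a reverse H\"older inequality. Building on these works, Kilty and Shen \cite[Theorems 1.3 and 1.1]{KS} obtained the two theorems below, in which $\Delta(P,r)=B(P,r)\cap\pO$.

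\begin{thm}\label{A}
Let $\ell=1$, $1<p<\infty$ and $q=p/(p-1)$. Then $(R)_p$ holds if and only if $(D)_q$ holds.
\end{thm}

\begin{thm}\label{B}
Let $\ell\ge1$ and $2<p<\infty$. Then $(R)_p$ holds if and only if there are $C,r_0>0$ such that
\begin{equation}\label{RH}
\Big(\fint_{\Delta(P,r)}|(\nabla^\ell v)^*|^p\,d\sigma\Big)^{1/p}
\le C\Big(\fint_{\Delta(P,2r)}|(\nabla^\ell v)^*|^2\,d\sigma\Big)^{1/2}
\end{equation}
whenever $P\in\pO$, $0<r<r_0$, and $v$ is a solution in $\Omega$ with $(\nabla^\ell v)^*\in L^2(\pO)$ whose derivatives of order at most $\ell-1$ vanish on $\Delta(P,3r)$.
\end{thm}

Our main purpose is to simplify the proof of Theorem \ref{A}. The proof in \cite{KS} uses the theorem of Coifman, McIntosh and Meyer \cite{CMM}, both directions of the area integral theorem of \cite{DKPV}, and an extension to systems of Stein's comparison between area integrals of conjugate functions. Its localization creates an inhomogeneous term, which is handled by a Newtonian potential, Calder\'on--Zygmund estimates and Hardy's inequality. Later duality theorems for transversally independent coefficients \cite{HKMP,AM} put a square function bound into the formulation of the Dirichlet problem, so they do not remove this difficulty.

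Three observations replace all of these tools.
\begin{enumerate}
\item Green's formula gives zero when the pole is outside $\overline\Omega$. Subtracting this identity turns its singular kernel into one of Poisson size.
\item If $w$ is a solution, so is $W=-\int_0^r w(\cdot+se_d)\,ds$. Thus there is a local conjugate function with no inhomogeneous term.
\item The Rellich identity on a sawtooth graph bounds the $L^1$ mean of $\nabla W$ over a boundary cube of size $r$ by a mean of $(w)^*$. The sharp maximal function then gives all exponents at once.
\end{enumerate}

Several ingredients are borrowed. The first observation imitates the classical derivation of the Poisson kernel from the Cauchy kernel. The sawtooth argument is modelled on Fefferman and Stein \cite{FS} and, more closely, on Koosis's proof of the Burkholder--Gundy--Silverstein theorem \cite[Chapter VIII]{Ko}, with the Rellich identity in the role of Cauchy's theorem. Combining that identity with G\aa rding's inequality on the boundary is a device from the $L^2$ theory; see \cite{PV}. The integration by parts against a conjugate function is from \cite{V84,S1,KS}, and our uniqueness proof merges the two cutoff arguments of \cite{KS}. A bilinear estimate links the two problems, as it does in \cite{KS2} for the biharmonic equation.

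We also prove Theorem \ref{B}. For necessity we keep the cutoff scheme of \cite{S2,KS}, but the Hahn--Banach theorem replaces their Taylor-corrected fundamental solution and its kernel estimates, and solvability at intermediate exponents is not needed. For sufficiency we claim no new method. We use Shen's real variable argument \cite{S1,S2}, which originates in \cite{CP}, and write it out in the level set form of \cite{AMi}.

Section 2 collects preliminary facts. Theorem \ref{A} is proved in Sections 3 and 4. Theorem \ref{B} is proved, independently, in Sections 5 and 6. No result of \cite{KS} is assumed. Repeated indices are summed, and constants may depend on $\LL$, $\Omega$, the exponents and the constants in the hypotheses. We denote by $\Gamma$ the usual fundamental solution \cite{J}: $\LL\Gamma=\delta_0I$, the derivatives of $\Gamma$ of order less than $2\ell$ are locally integrable, and $|\nabla^k\Gamma(X)|\le C|X|^{2\ell-d-k}$ for $k\ge2\ell-1$.

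\section{Preliminary estimates}

For $X\in\Omega$ let $\delta(X)=\operatorname{dist}(X,\pO)$ and choose a nearest boundary point $\widehat X$. Let $\operatorname{dist}_{\pO}$ be the distance measured along curves in $\pO$; it is comparable to the Euclidean distance. Fix a large number $a$ and put
\[
\gamma(P)=\{X\in\Omega:\operatorname{dist}_{\pO}(P,\widehat X)<a\delta(X)\},
\qquad (w)^*(P)=\sup_{\gamma(P)}|w| .
\]
The function $(w)^*$ is lower semicontinuous. The region $\gamma(P)$ lies between two regions of the form $\{|X-P|<b\delta(X)\}$ with $b\approx a$, so all these choices give equivalent norms $\|(w)^*\|_p$. The exact shape plays no role in Theorem \ref{A}; for Theorem \ref{B} see Remark \ref{cones}.

Near a boundary point, after a rotation, $\Omega$ is the region above a Lipschitz graph $x_d=\psi(x)$, $x\in\R^{d-1}$. We write $[x,t]=(x,\psi(x)+t)$. For a solution $w$, interior estimates give
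\begin{equation}\label{int}
t^k|\nabla^kw[y,t]|\le C\,(w)^*[x,0],\qquad |x-y|\le t,\quad 0<t<c,\quad k=0,1,2 .
\end{equation}
We also use a standard consequence of integration along nontangential paths. If $v\in C^1(\Omega)$ and $(\nabla v)^*\in L^p$, then $v\in W^{1,p}(\Omega)$, $v$ converges nontangentially a.e.\ to its Sobolev trace, and
\begin{equation}\label{path}
\|(v)^*\|_p\le C\|v\|_p+C\|(\nabla v)^*\|_p .
\end{equation}

By \eqref{LH}, Plancherel's theorem and the Lax--Milgram lemma, each $f\in H^\ell(\Omega)$ determines a unique solution $u_f\in f+H_0^\ell(\Omega)$, and $f\mapsto u_f$ is bounded on $H^\ell(\Omega)$. Data called \emph{smooth} belong to $C^\infty(\R^d,\R^m)$.

\begin{lemma}\label{smooth}
Let $1<p,q<\infty$. If $(R)_p$ holds, then
\begin{equation}\label{Rs}
\|(\nabla^\ell u_f)^*\|_p\le C\|\nabla_t\nabla^{\ell-1}f\|_p\quad\text{for smooth }f.
\end{equation}
If $\ell=1$ and $(D)_q$ holds, then
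\begin{equation}\label{Ds}
\|(u_g)^*\|_q\le C\|g\|_q\quad\text{for smooth }g.
\end{equation}
Conversely, \eqref{Rs} and \eqref{Ds} imply $(R)_p$ and $(D)_q$ respectively, apart from uniqueness.
\end{lemma}

\begin{proof}
For smooth $f$, the solution given by $(R)_2$ lies in $f+H_0^\ell(\Omega)$, so it is $u_f$. It agrees with the solution given by $(R)_p$, by uniqueness at the exponent $\min(p,2)$. The same reasoning applies to $(D)_q$, since $(u_g)^*\in L^2$ by \eqref{path}.

For the converse, approximate the data by smooth functions $f_j$. The solutions $u_{f_j}$ attain their data nontangentially, because \eqref{Rs} holds for at least one exponent. By \eqref{Rs} and \eqref{path} they are Cauchy in the norm $\sum_{k\le\ell}\|(\nabla^k\,\cdot)^*\|_p$; in the Dirichlet case they are Cauchy in the norm $\|(\cdot)^*\|_q$. Convergence in these norms is locally uniform in $\Omega$. Along a subsequence it is also uniform in $\gamma(P)$ for a.e.\ $P$. The limit is therefore a solution with the required boundary values and bound.
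\end{proof}

The next lemma is our substitute for singular integral estimates. Here $M$ is the Hardy--Littlewood maximal operator on $\pO$.

\begin{lemma}\label{reflect}
Let $K$ be a matrix kernel with $|K(X)|+|X||\nabla K(X)|\le C|X|^{1-d}$, let $b\in L^1(\pO)$, and put $U(X)=\int_{\pO}K(Y-X)b(Y)\,d\sigma(Y)$. If $U=0$ outside $\overline\Omega$, then $(U)^*\le CMb$.
\end{lemma}

\begin{proof}
Let $X\in\gamma(P)$ and $r=|X-P|$. Choose $X'\notin\overline\Omega$ with $|X'-P|\le r$ and $\operatorname{dist}(X',\pO)\ge cr$. For $Y\in\pO$ we have
\[
|K(Y-X)-K(Y-X')|\le\frac{Cr}{(r+|Y-P|)^d},
\]
by the bound on $K$ if $|Y-P|\le2r$, and by the bound on $\nabla K$ otherwise. Hence $|U(X)|=|U(X)-U(X')|\le CMb(P)$.
\end{proof}

\section{The duality theorem, part I}

In this section and the next, $\ell=1$ and $q=p/(p-1)$. Since the symbol is symmetric, we may write $\LL=a_{ij}D_iD_j$ with $a_{ij}=a_{ji}=a_{ij}^T$. For smooth $f$ and $g$ put
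\[
\E(f,g)=\int_\Omega a_{ij}D_ju_f\cdot D_iu_g=\int_\Omega a_{ij}D_ju_f\cdot D_ig .
\]
This form is symmetric and depends only on the boundary values of $f$ and $g$. In particular it makes sense for functions that are smooth only near $\pO$. We shall see that both $(R)_p$ and $(D)_q$ are equivalent to
\begin{equation}\label{bil}
|\E(f,g)|\le C\|\nabla_tf\|_p\|g\|_q\quad\text{for smooth }f,g .
\end{equation}

\begin{thm}\label{partI}
$(R)_p$ implies \eqref{bil}, and \eqref{bil} implies both $(R)_p$ and $(D)_q$.
\end{thm}

Let $n$ be the outer unit normal, $\partial_\nu=n_ia_{ij}D_j$, and $\tau_{ik}=n_iD_k-n_kD_i$. The derivatives $\tau_{ik}$ are tangential, and $\int_{\pO}\tau_{ik}\varphi\,d\sigma=0$ for smooth $\varphi$ by the divergence theorem. If $W$ is a solution near $\pO\cap\operatorname{supp}f$, then $\partial_\nu D_kW=\tau_{ik}(a_{ij}D_jW)$ there. Consequently
\begin{equation}\label{parts}
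\int_{\pO}f\cdot\partial_\nu D_kW\,d\sigma=-\int_{\pO}\tau_{ik}f\cdot a_{ij}D_jW\,d\sigma .
\end{equation}

\begin{proof}[Proof of Theorem \ref{partI}]
Choose $\theta_\varepsilon\in C_0^\infty(\{\delta>\varepsilon\})$ with $0\le\theta_\varepsilon\le1$, $\theta_\varepsilon=1$ where $\delta\ge2\varepsilon$, and $|\nabla\theta_\varepsilon|\le C/\varepsilon$. Testing $\LL u_f=0$ with $\theta_\varepsilon g$ gives
\[
|\E(f,g)|=\lim_{\varepsilon\to0}\Big|\int_\Omega(a_{ij}D_ju_f\cdot g)\,D_i\theta_\varepsilon\Big|
\le C\int_{\pO}(\nabla u_f)^*|g|\,d\sigma .
\]
So $(R)_p$ implies \eqref{bil}, by \eqref{Rs}. From now on assume \eqref{bil}.

\emph{Existence.} For $X\notin\pO$ and $\xi\in\R^m$ put $\Phi(Y)=-\Gamma(Y-X)\xi$. Green's formula reads
\begin{equation}\label{green}
\E(f,\Phi)-\int_{\pO}f\cdot\partial_\nu\Phi\,d\sigma=
\begin{cases}\xi\cdot u_f(X),&X\in\Omega,\\ 0,&X\notin\overline\Omega.\end{cases}
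\end{equation}
Indeed, let $\chi$ be a smooth function equal to $1$ near $\pO$ and to $0$ near $X$. Integration by parts turns the left side into $-\int_\Omega u_f\cdot\LL(\chi\Phi)$. Since $(1-\chi)\Phi$ has compact support in $\Omega$ and $\LL u_f=0$, we may replace $\LL(\chi\Phi)$ by $\LL\Phi=-\delta_X\xi$.

Fix $f$. By \eqref{bil}, $\E(f,\cdot)$ is given by integration against a function $h$ with $\|h\|_p\le C\|\nabla_tf\|_p$. Differentiating \eqref{green} in $X_k$ and using \eqref{parts}, we get
\[
\xi\cdot D_ku_f(X)=-\int_{\pO}\big(h\cdot D_k\Phi+\tau_{ik}f\cdot a_{ij}D_j\Phi\big)\,d\sigma,\qquad X\in\Omega .
\]
Next fix $g$. By \eqref{bil} and the Hahn--Banach theorem there is $H$ with $\|H\|_q\le C\|g\|_q$ and $\E(f,g)=\int_{\pO}H\cdot\nabla_tf\,d\sigma$ for all smooth $f$. Thus
\[
\xi\cdot u_g(X)=\int_{\pO}\big(H\cdot\nabla_t\Phi-g\cdot\partial_\nu\Phi\big)\,d\sigma,\qquad X\in\Omega .
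\]
In both formulas the kernel consists of first derivatives of $\Gamma$, once the components of $n$ are absorbed into the density. By \eqref{green}, both right sides vanish for $X\notin\overline\Omega$. Lemma \ref{reflect} now gives \eqref{Rs} and \eqref{Ds}, and Lemma \ref{smooth} gives existence.

\emph{Uniqueness.} Let $v$ be a solution with zero boundary values, and suppose that $(\nabla v)^*\in L^p$ or $(v)^*\in L^q$. Fix $X\in\Omega$ and put $G=\chi\Phi-u_{\chi\Phi}$. By what was just proved, $G$ has zero boundary values, $(\nabla G)^*\in L^p$ and $(G)^*\in L^q$. So we can label $v$ and $G$ as $v_1$ and $v_2$ in such a way that $(\nabla v_1)^*\in L^p$ and $(v_2)^*\in L^q$.

Near $\pO$, $G$ agrees with $\Phi-u_{\chi\Phi}$, and $\LL(\Phi-u_{\chi\Phi})=-\delta_X\xi$. Hence, for small $\varepsilon$,
\[
\xi\cdot v(X)=\int_\Omega\big(a_{ij}D_jG\cdot v-a_{ij}D_jv\cdot G\big)D_i\theta_\varepsilon .
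\]
At a point $[x,t]$ with $t\approx\varepsilon$, vertical integration and interior estimates give
\[
|v_1|+\varepsilon|\nabla v_1|\le C\varepsilon(\nabla v_1)^*[x,0],\qquad
|v_2|+\varepsilon|\nabla v_2|\le C(1_{\{\delta<C\varepsilon\}}v_2)^*[x,0].
\]
Therefore $|\xi\cdot v(X)|\le C\int_{\pO}(\nabla v_1)^*(1_{\{\delta<C\varepsilon\}}v_2)^*\,d\sigma$. This tends to $0$ with $\varepsilon$ by dominated convergence, so $v=0$.
\end{proof}

\begin{remark}
The passage from \eqref{bil} to $(R)_p$ and $(D)_q$ did not use the $L^2$ theorem. For $p=2$, \eqref{bil} is the classical Rellich--Ne\v cas inequality $\|\partial_\nu u_f\|_2\le C\|f\|_{H^1(\pO)}$ \cite[Theorem 4.24]{Mc}, applied to $f$ minus its mean. So the argument also proves the $L^2$ theorem for $\ell=1$, and Theorem \ref{A} need not rely on \cite{CMM} even indirectly.
\end{remark}

\section{The duality theorem, part II}

The following result completes the proof of Theorem \ref{A}.

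\begin{thm}\label{partII}
$(D)_q$ implies \eqref{bil}.
\end{thm}

We derive it from an estimate for the local conjugate functions
\[
W_r(X)=-\int_0^r w(X+se_d)\,ds .
\]
If $w$ is a solution, so is $W_r$, and $D_dW_r=w-w(\cdot+re_d)$. All cubes below are closed cubes of $\R^{d-1}$ with sides parallel to the axes.

\begin{lemma}\label{conj}
Let $Q_0$ be a cube of diameter $R$, and let $w$ be a solution near the set $\{[x,t]:x\in2Q_0,\ 0\le t\le4R\}$. Suppose that $N$ is lower semicontinuous and
\begin{equation}\label{N}
t^k|\nabla^kw[y,t]|\le N(x)\quad\text{for }x,y\in2Q_0,\ \ |x-y|\le t\le4R,\ \ k=0,1,2.
\end{equation}
Then $\|\nabla W_R[\cdot,0]\|_{L^q(Q_0)}\le C\|N\|_{L^q(2Q_0)}$ for $1<q<\infty$, where $C$ depends only on $\LL$, $q$ and $\|\nabla\psi\|_\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{partII}]
Fix a coordinate patch and a small cube $Q_0$ in it. Suppose first that $\overline\Omega\cap\operatorname{supp}f$ is contained in $\{[x,t]:x\in Q_0,\ 0\le t\le R\}$. For small $\varepsilon>0$ put $w=u_g(\cdot+\varepsilon e_d)$. By \eqref{int}, condition \eqref{N} holds with $N=C(u_g)^*[\cdot,0]$, uniformly in $\varepsilon$. Since $w=D_dW_R+w(\cdot+Re_d)$, formula \eqref{parts} gives
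\begin{align*}
\int_\Omega a_{ij}D_jw\cdot D_if&=\int_{\pO}f\cdot\partial_\nu w\,d\sigma\\
&=\int_{\pO}\big(-\tau_{id}f\cdot a_{ij}D_jW_R+f\cdot n_ia_{ij}D_jw(\cdot+Re_d)\big)\,d\sigma .
\end{align*}
We estimate the first term by Lemma \ref{conj} and the second by $|\nabla w[x,R]|\le N(x)/R$. As $\varepsilon\to0$ the left side tends to $\E(f,g)$, because $\nabla u_g\in L^2(\Omega)$. With \eqref{Ds} we obtain
\[
|\E(f,g)|\le C\big(\|\nabla_tf\|_p+\|f\|_p\big)\|g\|_q .
\]
A partition of unity extends this to all smooth $f$. Subtracting from $f$ its mean over $\pO$ does not change $\E(f,g)$, so Poincar\'e's inequality yields \eqref{bil}.
\end{proof}

To prove Lemma \ref{conj} we need the Rellich identity in the following form.

\begin{lemma}\label{rellich}
Let $Q$ be a cube of diameter $r$, let $\eta$ be Lipschitz, and let $V$ be a solution near $Z=\{(x,\eta(x)+t):x\in2Q,\ 0\le t\le r\}$. Put $\omega(x)=(|D_dV|+r^{-1}|V|)(x,\eta(x))$. Then
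\[
\int_Q|\nabla V(x,\eta(x))|^2\,dx\le C\int_{2Q}\omega^2\,dx+\frac Cr\int_Z|\nabla V|^2,
\]
where $C$ depends only on $\LL$ and $\|\nabla\eta\|_\infty$.
\end{lemma}

\begin{proof}
By the equation and the symmetry of the coefficients, the vector field
\[
T_k=\delta_{kd}\,a_{ij}D_jV\cdot D_iV-2a_{kj}D_jV\cdot D_dV
\]
has zero divergence. Take a cutoff function $\varphi$ supported in $2Q$, with $\varphi=1$ on $Q$ and $|\nabla\varphi|\le C/r$. The divergence theorem for $\varphi(x)^2(1-t/r)\,T$ in $Z$ gives
\begin{equation}\label{flux}
\Big|\int\varphi^2\,T(x,\eta(x))\cdot(-\nabla\eta,1)\,dx\Big|\le\frac Cr\int_Z|\nabla V|^2 .
\end{equation}
Let $z(x)=\varphi(x)V(x,\eta(x))$. On the graph, $\varphi D_dV=O(\omega)$, and $\varphi D_iV=D_iz+O(\omega)$ for $i<d$. So the integrand on the left of \eqref{flux} equals
\[
\sum_{i,j<d}a_{ij}D_jz\cdot D_iz+O(\omega|\nabla z|+\omega^2).
\]
By \eqref{LH} and Plancherel's theorem in $\R^{d-1}$, the integral of the sum is at least $\mu\int|\nabla z|^2$. Cauchy's inequality now bounds $\int|\nabla z|^2$ by the right side of the assertion. Finally, $|\nabla V|\le|\nabla z|+C\omega$ on the graph over $Q$.
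\end{proof}

\begin{proof}[Proof of Lemma \ref{conj}]
Let $Q\subset Q_0$ be a cube of diameter $r$. We claim that
\begin{equation}\label{L1}
\int_Q|\nabla W_r[x,0]|\,dx\le C\int_{2Q}N\,dx .
\end{equation}
For $\lambda>0$ put $N_\lambda=\min(N,\lambda)$ and $E=\{x\in Q:N(x)\le\lambda\}$. Suppose that the compact set $E$ is not empty, and let $\rho(x)=\operatorname{dist}(x,E)$. For $x\in2Q$ we have $\rho(x)\le2r$. Applying \eqref{N} once with vertex $x$ and once with vertex at a point of $E$ nearest to $x$, we find
\[
|w[x,t]|\le N_\lambda(x),\qquad t|\nabla w[x,t]|\le N_\lambda(x)\qquad\text{for }\rho(x)\le t\le4r .
\]
Hence $|D_dW_r|+r^{-1}|W_r|\le3N_\lambda(x)$ at the point $[x,\rho(x)]$, and
\[
|\nabla W_r[x,\rho(x)+t]|\le N_\lambda(x)\log(1+r/t)\qquad\text{for }0<t\le r .
\]
Apply Lemma \ref{rellich} with $V=W_r$ and $\eta=\psi+\rho$. Since $\rho=0$ on $E$ and $\int_0^r\log^2(1+r/t)\,dt=Cr$, we get $\int_E|\nabla W_r[x,0]|^2dx\le C\int_{2Q}N_\lambda^2\,dx$. On $Q\setminus E$ we have $N_\lambda=\lambda$. Therefore
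\[
\big|\{x\in Q:|\nabla W_r[x,0]|>\lambda\}\big|\le\frac C{\lambda^2}\int_{2Q}N_\lambda^2\,dx,
\]
and this is trivially true when $E$ is empty. Integration in $\lambda$ gives \eqref{L1}, because $\int_0^\infty\lambda^{-2}N_\lambda^2\,d\lambda=2N$.

Now put $G=\nabla W_R[\cdot,0]$ and write
\[
G(x)=\nabla W_r[x,0]-\int_r^R\nabla w[x,s]\,ds .
\]
By \eqref{N} with $k=2$, the last integral is a Lipschitz function on $Q$ with constant at most $Cr^{-1}\inf_QN$. Its oscillation on $Q$ is thus at most $C\inf_QN$. Together with \eqref{L1}, this shows that $\fint_Q|G-G_Q|\le C\fint_{2Q}N$, where $G_Q$ is the mean of $G$ over $Q$. In other words,
\[
G^\#(x):=\sup_{x\in Q\subset Q_0}\fint_Q|G-G_Q|\le CM(1_{2Q_0}N)(x),
\]
with $M$ now the maximal operator on $\R^{d-1}$. The Fefferman--Stein inequality on a cube (\cite{FS}; see \cite[Chapter 6]{GM}) states that
\[
\|G\|_{L^q(Q_0)}\le C\|G^\#\|_{L^q(Q_0)}+C|Q_0|^{1/q}\fint_{Q_0}|G| .
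\]
Both terms are at most $C\|N\|_{L^q(2Q_0)}$, the first by the maximal theorem and the second by \eqref{L1} with $Q=Q_0$.
\end{proof}

\section{The reverse H\"older condition is sufficient}

We return to arbitrary $\ell$ and let $p>2$. This section proves one half of Theorem \ref{B}.

\begin{thm}\label{suff}
Condition \eqref{RH} implies $(R)_p$.
\end{thm}

Here and in Section 6 we use the classical self-improvement of weak reverse H\"older inequalities. The gain on the left is Gehring's lemma \cite[Chapter 6]{GM}; for the gain on the right see \cite{IN}.

\begin{lemma}\label{self}
Let $B_0$ be a Euclidean ball, $0\le H\in L^p(B_0)$, $2\le s<p$ and $\kappa>1$. Suppose that $(\fint_BH^p)^{1/p}\le C_0(\fint_{\kappa B}H^s)^{1/s}$ for all balls with $\kappa B\subset B_0$. Then
\[
\Big(\fint_{\frac12B_0}H^{p+\varepsilon}\Big)^{1/(p+\varepsilon)}\le C\Big(\fint_{B_0}H^2\Big)^{1/2},
\]
where $\varepsilon>0$ and $C$ depend only on $p,s,\kappa,C_0$ and the dimension.
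\end{lemma}

\begin{proof}[Proof of Theorem \ref{suff}]
Uniqueness is contained in $(R)_2$, so it suffices to prove \eqref{Rs}. By Lemma \ref{self} in local coordinates and a covering argument, \eqref{RH} holds with some exponent $s>p$ in place of $p$. Fix a smooth $f$ and put $F=(\nabla^\ell u_f)^*$, $g=|\nabla_t\nabla^{\ell-1}f|$.

Let $\Delta=\Delta(P,r)$, with $r$ less than a small constant $r_1$. Let $S$ be the part of the graph over the ball of radius $4r$ about the projection of $P$, so that $4\Delta\subset S\subset\kappa\Delta$ for a fixed $\kappa$. There is a polynomial $\pi$ of degree less than $\ell$ such that $D^\beta(f-\pi)$ has mean zero on $S$ for all $|\beta|<\ell$, because these conditions form a triangular system. Repeated use of Poincar\'e's inequality gives
\[
\|\nabla^k(f-\pi)\|_{L^2(S)}\le Cr^{\ell-k}\|g\|_{L^2(S)},\qquad k<\ell .
\]
Take $\varphi\in C_0^\infty(B(P,4r))$ with $\varphi=1$ on $B(P,3r)$ and $|\nabla^k\varphi|\le Cr^{-k}$. Put
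\[
F_1=(\nabla^\ell u_{\varphi(f-\pi)})^*,\qquad F_2=(\nabla^\ell u_{(1-\varphi)(f-\pi)})^* .
\]
Then $F\le F_1+F_2$ and $F_2\le F+F_1$. By $(R)_2$ and the improved form of \eqref{RH},
\begin{equation}\label{split}
\int_{\pO}F_1^2\le C\int_{\kappa\Delta}g^2,\qquad
\Big(\fint_\Delta F_2^s\Big)^{2/s}\le C\fint_{\kappa\Delta}(F^2+g^2).
\end{equation}

Let $A>1$, $K^2=A^{s-2}$ and $H=(F^2+K^2g^2)^{1/2}$. Take $\lambda_0=C\|H\|_2$ with $C$ so large that the mean of $H^2$ over any surface ball of radius at least $r_1/5$ is at most $\lambda_0^2$. Let $\lambda>\lambda_0$. Almost every point of $\{F>\lambda\}$ is the center of a surface ball on which the mean of $H^2$ exceeds $\lambda^2$. Choose one whose radius is more than half the supremum of such radii. Vitali's lemma selects disjoint balls $\Delta_i$ such that the $5\Delta_i$ cover $\{F>\lambda\}$ up to a null set, and
\[
\fint_{5\kappa\Delta_i}H^2\le\lambda^2,\qquad
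\lambda^2\sigma(\Delta_i)\le2\int_{\Delta_i\cap\{H>\lambda/2\}}H^2 .
\]
Use \eqref{split} with $\Delta=5\Delta_i$. Where $F>A\lambda$ we have $F^2\le4F_1^2+2^s(A\lambda)^{2-s}F_2^s$, so
\[
\int_{5\Delta_i\cap\{F>A\lambda\}}F^2\le CA^{2-s}\lambda^2\sigma(\Delta_i).
\]
Write $I(\lambda)=\int_{\{F>\lambda\}}F^2$ and $J(\lambda)=\int_{\{Kg>\lambda\}}K^2g^2$. Summing over $i$ gives
\[
I(A\lambda)\le CA^{2-s}\big(I(\lambda/4)+J(\lambda/4)\big),\qquad\lambda>\lambda_0,
\]
with $C$ independent of $A$. Multiply by $\lambda^{p-3}$ and integrate. For every $T>A\lambda_0$ we obtain
\[
\int_0^T\lambda^{p-3}I\,d\lambda\le C(A\lambda_0)^{p-2}\|F\|_2^2
+CA^{p-s}\Big(\int_0^T\lambda^{p-3}I\,d\lambda+K^p\|g\|_p^p\Big).
\]
The integral is finite because $p>2$ and $F\in L^2$. Fix $A$ with $CA^{p-s}\le\frac12$, absorb the integral, and let $T\to\infty$. Since $\lambda_0+\|F\|_2\le C\|g\|_2$ by $(R)_2$, the result is $\|F\|_p\le C\|g\|_p$.
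\end{proof}

\section{The reverse H\"older condition is necessary}

It remains to prove the other half of Theorem \ref{B}.

\begin{thm}\label{nec}
If $p>2$, then $(R)_p$ implies condition \eqref{RH}.
\end{thm}

Say that $v\in H^\ell(\Omega)$ has \emph{zero data} in a ball $B$ if $\chi v\in H_0^\ell(\Omega)$ for all $\chi\in C_0^\infty(B)$. We extend $v$ by zero outside $\Omega$, so that $v\in H^\ell(B)$. The solutions in \eqref{RH} have zero data in $B(P,3r)$.

Put $s_0=pd/(p+d-1)$ and $s=\max(2,s_0)$, so that $1<s_0\le s<p$. We use the trace inequality for Riesz potentials \cite{Ad}:
\begin{equation}\label{trace}
\big\||\cdot|^{1-d}*g\big\|_{L^p(\pO)}\le C\|g\|_{L^{s_0}(\R^d)} .
\end{equation}

\begin{lemma}\label{local}
Assume $(R)_p$. Let $P\in\pO$, let $r$ be small, and let $v\in H^\ell(\Omega)$ be a solution with zero data in $B(P,3r)$. Then
\[
\|(1_{B(P,r)}\nabla^\ell v)^*\|_p\le Cr^{(d-1)/p}\Lambda,
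\qquad\text{where }\Lambda=\Big(\fint_{B(P,3r)}|\nabla^\ell v|^s\Big)^{1/s}.
\]
\end{lemma}

\begin{proof}
We may assume $\Lambda<\infty$. Take $\varphi\in C_0^\infty(B(P,3r))$ with $\varphi=1$ on $B(P,2r)$ and $|\nabla^k\varphi|\le Cr^{-k}$. Let $\mathcal A=B(P,3r)\setminus\overline{B(P,2r)}$. By Leibniz's rule, $\LL(\varphi v)=\LL(\varphi v)-\varphi\LL v$ is, in $\Omega$, a constant coefficient combination of terms
\[
D^\alpha(D^\gamma\varphi\,D^\beta v),\qquad|\alpha|\le\ell-1,\quad|\beta|\le\ell,\quad|\alpha|+|\beta|+|\gamma|=2\ell .
\]
Let $\zeta\in C_0^\infty(\Omega,\R^m)$. Both $v$ and $\zeta$ vanish on a ball of radius $cr$ in $\mathcal A\setminus\Omega$. Poincar\'e's inequality on $\mathcal A$ therefore gives
\[
\Big|\int_\Omega\LL(\varphi v)\cdot\zeta\Big|
\le\frac Cr\|\nabla^\ell v\|_{L^s(\mathcal A)}\|\nabla^{\ell-1}\zeta\|_{L^{s'}(\mathcal A)} .
\]
By the Hahn--Banach theorem, $\LL(\varphi v)=\sum_{|\alpha|=\ell-1}D^\alpha g_\alpha$ in $\Omega$, where $g=(g_\alpha)$ vanishes off $\mathcal A$ and $\|g\|_{L^s}\le Cr^{d/s-1}\Lambda$. In particular $\|g\|_{L^{s_0}}\le Cr^{(d-1)/p}\Lambda$.

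Put $w=\sum D^\alpha\Gamma*g_\alpha$. Then $w\in H^\ell(\Omega)$ and $|\nabla^\ell w|\le C|\cdot|^{1-d}*|g|$. Moreover $u_w=w-\varphi v$, since the right side is a solution and $\varphi v\in H_0^\ell(\Omega)$. Apply \eqref{Rs} and \eqref{trace} to the mollifications of $w$. These converge to $w$ in $H^\ell(\Omega)$, so interior estimates and Fatou's lemma give
\[
\|(\nabla^\ell u_w)^*\|_p\le C\|g\|_{L^{s_0}}\le Cr^{(d-1)/p}\Lambda .
\]
In $\Omega\cap B(P,r)$ we have $v=w-u_w$ and $|\nabla^\ell w|\le Cr^{1-d}\|g\|_{L^1}\le C\Lambda$. The lemma follows, because $\gamma(P')$ meets $B(P,r)$ only if $|P'-P|\le Cr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
Let $v\in H^\ell(\Omega)$ be a solution with zero data in $B(P,7r)$, where $r$ is small. We first show that
\begin{equation}\label{solid}
\Big(\fint_{B(P,3r)}|\nabla^\ell v|^p\Big)^{1/p}\le C\Big(\fint_{B(P,6r)}|\nabla^\ell v|^2\Big)^{1/2}.
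\end{equation}
Take $\chi\in C_0^\infty(B(P,7r))$ equal to $1$ on $B(P,6r)$, and smooth $f_j\to v$ in $H^\ell(\Omega)$. The solutions $v_j=u_{(1-\chi)f_j}$ converge to $v$ in $H^\ell(\Omega)$ and have zero data in $B(P,6r)$. By \eqref{Rs}, $\nabla^\ell v_j\in L^p(\Omega)$. For every ball $B$ with $11B\subset B(P,6r)$ we have
\[
\Big(\fint_B|\nabla^\ell v_j|^p\Big)^{1/p}\le C\Big(\fint_{11B}|\nabla^\ell v_j|^s\Big)^{1/s}.
\]
If $2B$ misses $\pO$, this is an interior estimate. Otherwise let $t$ be the radius of $B$, apply Lemma \ref{local} with radius $3t$ at a point of $2B\cap\pO$, and use $\int_B|\nabla^\ell v_j|^p\le Ct\|(1_B\nabla^\ell v_j)^*\|_p^p$. Lemma \ref{self} now gives \eqref{solid} for $v_j$, and Fatou's lemma gives it for $v$.

Let $F=(\nabla^\ell v)^*$. By Lemma \ref{local}, \eqref{solid} and integration along vertical segments,
\begin{equation}\label{near}
r^{(1-d)/p}\|(1_{B(P,r)}\nabla^\ell v)^*\|_p\le C\Big(\fint_{\Delta(P,Cr)}F^2\Big)^{1/2}.
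\end{equation}
Next let $P'\in\Delta(P,r/2)$ and $X\in\gamma(P')\setminus B(P,r)$. The set $\{Y\in\pO:X\in\gamma(Y)\}$ is a ball for $\operatorname{dist}_{\pO}$ that contains $P'$ and has radius $a\delta(X)\ge r/4$. Moving at most $r/4$ from $P'$ along a shortest path to its center, we find inside it such a ball of radius $r/4$ that lies in $\Delta(P,r)$. On this ball $F\ge|\nabla^\ell v(X)|$. Hence
\begin{equation}\label{far}
|\nabla^\ell v(X)|\le C\Big(\fint_{\Delta(P,r)}F^2\Big)^{1/2}.
\end{equation}
Estimates \eqref{near} and \eqref{far} bound the $L^p$ mean of $F$ on $\Delta(P,r/2)$ by its $L^2$ mean on $\Delta(P,Cr)$. Covering the ball in \eqref{RH} by a bounded number of much smaller balls completes the proof.
\end{proof}

\begin{remark}\label{cones}
Only \eqref{far} depends on the shape of $\gamma(P)$. With the regions $\{|X-P|<b\delta(X)\}$, $b$ large, all other arguments are unchanged, and \eqref{far} holds with a larger aperture on its right side. The same enlargement is implicit in the corresponding step \cite[(4.1)]{KS}. Our regions were chosen so that one maximal function serves on both sides of \eqref{RH}.
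\end{remark}

\end{document}
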